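# Conservation laws of discrete Klein–Gordon models: a complete list, and a translationally invariant $\phi^4$ lattice that has none

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dmitriev, Kevrekidis, Khare and Saxena [J. Phys. A **40**, 6267 (2007)] found a non-standard conserved momentum in one translationally invariant $\phi^4$ lattice, and conjectured that every translationally invariant model has at least one conservation law. We determine all local conservation laws, of any range and any dependence on the velocities, for a class of nonlinear nearest-neighbor Klein–Gordon lattices that includes all polynomial and trigonometric polynomial forces. No Hamiltonian structure is assumed. Each lattice has *at most* one law, and has one exactly when it belongs to one of six explicit classes. Two classes conserve an energy. Four conserve a momentum, and we give their static first integrals. The conjecture is false: a $\phi^4$ lattice with freely placeable kinks and an integrable static problem has no local conservation law, even a site- and time-dependent one. On rings of six or more sites it has no rational integral of motion, local or not.

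## I. Introduction and Setup

Discreteness usually pins the kinks of a field theory, which limits the mobility of dislocations and domain walls. Translationally invariant (TI) lattices are an exception, since their static solutions can be centered anywhere. The earliest constructions came with a conservation law. The models of Speight and Ward [1] conserve energy, and those of Kevrekidis [2] conserve a momentum. In their standard forms the two laws exclude each other [3].

Barashenkov, Oxtoby and Pelinovsky (BOP) [4] found TI models that conserve neither standard quantity. One of them is

$$\ddot\phi_n=\frac{\phi_{n-1}-2\phi_n+\phi_{n+1}}{h^2}+\lambda\phi_n-\lambda\phi_{n-1}\phi_n\phi_{n+1},\qquad\lambda=\pm1.\tag{1}$$

They remarked that the TI property does not guarantee an integral of motion. Dmitriev, Kevrekidis, Khare and Saxena [5] then showed that Eq. (1) conserves $P_2$, where

$$P_j=\sum_n v_n(\phi_{n+j}-\phi_{n-j}),\qquad v_n=\dot\phi_n.\tag{2}$$

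They also extracted its static first integral from an elliptic solution, and conjectured that every TI model conserves some generalized energy or momentum. The same expectation appears in [6].

Later, Khare, Dmitriev and Saxena [7] listed cubic lattices that conserve $P_1$, $P_2$ or the standard energy (see also the review [8]). Scimiterna and Levi [9] showed that the BOP families fail a multiscale integrability test. Neither testing given quantities nor excluding integrability decides whether a model has some other, unknown, conservation law.

Here we decide this question for the lattices

$$\ddot\phi_n=F_n\equiv F(\phi_{n-1},\phi_n,\phi_{n+1}).\tag{3}$$

The arguments of $F$ are written $(x,y,z)$. Let $\mathcal R$ be the algebra of real functions that extend to entire functions of finite order and that, together with each derivative, grow at most polynomially for real arguments. It contains polynomials, trigonometric polynomials and their divided differences. We assume:

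**(A)** $F\in\mathcal R$, $F$ is not affine, $F_x\not\equiv0$, $F_z\not\equiv0$, and $F(u,u,u)\not\equiv0$.

The last condition says that an on-site force is present. Reflection symmetry is not required.

A *local function* is a $C^\infty$ function of finitely many $\phi_j,v_j$. Write $\partial_n=\partial/\partial\phi_n$, $\partial'_n=\partial/\partial v_n$ and $D=\sum_n(v_n\partial_n+F_n\partial'_n)$. We call $Q=\sum_n\rho_n$ a *local conservation law* if

$$D\rho_n=J_n-J_{n+1},\tag{4}$$

where $\rho_n$ and $J_n$ are the translates of two local functions. Equivalently, $Q$ is conserved on all long rings. Indeed, a local function with vanishing cyclic sums is a difference, as one sees by padding a finite configuration with zeros. A law is *trivial* if all $\partial_nQ$ and $\partial'_nQ$ vanish, and laws are counted modulo trivial ones.

Section II gives the classification, its consequences for $\phi^4$ models, and the static first integrals. Section III presents the counterexample, and Sec. IV discusses the scope of the results. The longer proofs are in the Appendices.

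## II. Analytical results

### A. Lattices with a conservation law

**Theorem 1.** *Under assumption (A), the lattice (3) has a nontrivial local conservation law if and only if $F$ belongs to a class in Table I. These classes are disjoint. In each of them, every local conservation law is a constant multiple of the listed one.*

**Table I.** Here $\ell=\delta(x+z)+\mu y+\nu$, and $\kappa,\gamma,\delta,\mu,\nu$ are real constants. The functions $U$ and $\Phi$ are restricted only by (A), and $(\mathsf M\phi)_n=\phi_{n-1}+\kappa\phi_n+\phi_{n+1}$.

| Class | $F(x,y,z)$ | Conserved quantity |
|---|---|---|
| E1 | $-\partial_y[U(x,y)+U(y,z)]$ | $\sum_n[\frac12v_n^2+U(\phi_n,\phi_{n+1})]$ |
| E2 | $\mu y+\Phi'(x+\kappa y+z)$ | $\frac12v\cdot\mathsf Mv-\frac\mu2\phi\cdot\mathsf M\phi-\sum_n\Phi((\mathsf M\phi)_n)$ |
| M1 | $[U(y,z)-U(x,y)]/(z-x)$, $U$ symmetric | $P_1$ |
| M2 | $\kappa xyz+\gamma(xy+yz+zx)+\ell$ | $P_2$ |
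| M3 | $\gamma(x+y)(y+z)+\ell$ | $P_1+P_2$ |
| M4 | $\gamma xz+\ell$ | $P_3$ |

Class E1 consists of the usual Hamiltonian lattices, M1 is the class of [2], and M2 contains Eq. (1). Class E2 has a tridiagonal mass matrix, while M3 and M4 discretize the $\phi^3$ theory.

The listed laws are easily verified. For E2 the time derivative is $\sum_n(\mathsf Mv)_n[F_n-\mu\phi_n-\Phi'((\mathsf M\phi)_n)]=0$. For the momenta, $DP_j=\sum_n(\phi_{n+j}-\phi_{n-j})F_n$, and $\ell$ contributes nothing. This sum telescopes at once for M1 and M4, and by Eq. (7) below for M2. Finally, for $F=\gamma(xy+yz+zx+wy^2)+\ell$, shifting the summation index gives

$$D(P_2+wP_1)=\gamma w(1-w)\sum_n\phi_n\phi_{n+1}(\phi_{n+1}-\phi_n).\tag{5}$$

The value $w=1$ gives M3. Completeness of the table is proved in Appendices I and II.

Theorem 1 extends the exclusion result of [3] from the standard energy and momentum to arbitrary local densities. It also shows that the momentum found in [5] is the only local law of Eq. (1).

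### B. Discrete $\phi^4$ models

The general symmetric cubic model of [7] is

$$\begin{aligned}F={}&\frac{x-2y+z}{h^2}+\lambda y-A_1y^3-\frac{A_2}2y^2(x+z)-\frac{A_3}2y(x^2+z^2)\\&-A_4xyz-\frac{A_5}2xz(x+z)-\frac{A_6}2(x^3+z^3).\end{aligned}\tag{6}$$

It satisfies (A) for every $h$, unless all $A_k$ vanish. Comparing coefficients with Table I gives Table II. Its first three rows appear in [7]. Theorem 1 adds the fourth row and shows that there are no others.

**Table II.** All nonlinear models (6) with a local conservation law.

| Class | Condition |
|---|---|
| E1 | $A_4=A_5=0$, $A_2=3A_6$ |
| M1 | $A_1=A_3/2=A_4$, $A_5=A_6$ |
| M2 | only $A_4$ is nonzero |
| E2 | $(A_1,\dots,A_6)\propto(\kappa^3,6\kappa^2,6\kappa,6\kappa,6,2)$ |

As an example, take the two-parameter TI family in Eq. (21) of [4]. With $\gamma=\frac12-2\alpha$, its coefficients $A_1,\dots,A_6$ are proportional to

$$\alpha(\gamma+\beta),\quad 2\alpha^2+\gamma^2+\beta(\gamma-\alpha),\quad\alpha(2\gamma+\beta),\quad\gamma(\alpha-\beta),\quad\alpha(\alpha-\beta),\quad\alpha^2.$$

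Class E2 would require $\alpha\ne0$ and $\beta=-2\alpha$, but then $A_3-A_4\propto-\alpha/2\ne0$. The other rows give the line $\beta=0$ and the two points $(\alpha,\beta)=(\frac16,\frac16)$ and $(0,-\frac12)$. No other member of this family has a local conservation law.

### C. Momentum flux and the two-point maps

Each momentum class has a two-point static first integral. For M1 it is $U$. For M2, put

$$G(x,y)=\kappa xy+\gamma(x+y)+\delta,\qquad H(x,y)=\gamma xy+\delta x+\mu y+\nu,$$

so that $F=zG(x,y)+H(x,y)=xG(y,z)+H(z,y)$. Then

$$\begin{gathered}(u_+-u_-)F(x,y,z)=V(x,y,z,u_+)-V(u_-,x,y,z),\\V(u,x,y,z)=uF(x,y,z)+zH(y,x)+\delta xy+\nu(x+y).\end{gathered}\tag{7}$$

On a static solution the flux $V$ does not depend on the site. Eliminating $z$ turns it into the first integral

$$I(x,y)=\delta xy+\nu(x+y)-\frac{H(x,y)H(y,x)}{G(x,y)}.\tag{8}$$

For Eq. (1), with $\Lambda=\lambda h^2$ and $m=2-\Lambda$, this is, up to a factor,

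$$I=\frac{m(x^2+y^2)-m^2xy-\Lambda x^2y^2}{1-\Lambda xy}.\tag{9}$$

Squaring the two-point map of [5] and removing the factor $m-\Lambda x^2$ gives $I=\Lambda\tilde K$, where $\tilde K$ is the integration constant used there. Thus that map follows from the momentum law without elliptic functions. As a ratio of symmetric biquadratics, Eq. (9) is of the Quispel–Roberts–Thompson (QRT) form [10].

After a shift of $\phi$, the static equations of M3 and M4 become the known QRT maps $(x+y)(y+z)=c_1y+c_0$ and $xz=c_1y+c_0$. The second is the Lyness map. Their respective integrals are

$$c_0(x+y)-c_1xy+\frac{(c_1x+c_0)(c_1y+c_0)}{x+y}=c_0(x+2y+z)+c_1xz,\tag{10}$$

$$\frac{(x+c_1)(y+c_1)(c_1x+c_1y+c_0)}{xy}=\frac{(x+c_1)(y+c_1)(z+c_1)}{y}.\tag{11}$$

These equalities hold on solutions, and the symmetry of their right sides in $x,z$ proves invariance. At special parameter values the integrals can degenerate to constants.

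## III. A translationally invariant model without conservation laws

Reference [5] compares Eq. (1) with a $P_1$-conserving model due to Bender and Tovbis [11]. Consider the line joining the two:

$$\ddot\phi_n=\frac{\phi_{n-1}-2\phi_n+\phi_{n+1}}{h^2}+\lambda\phi_n-\frac{(1-\theta)\lambda}2\phi_n^2(\phi_{n-1}+\phi_{n+1})-\theta\lambda\phi_{n-1}\phi_n\phi_{n+1}.\tag{12}$$

Measuring time in units of $h$, we have

$$F=(1-\alpha y^2)(x+z)-my-\beta xyz,\qquad\alpha=\tfrac12(1-\theta)\Lambda,\quad\beta=\theta\Lambda.\tag{13}$$

### A. Static solutions

The elliptic solutions and the two-point map of this model were obtained in [7]. Two facts, both checked by substitution, show that it is TI. First, for $\lambda=1$, $0<\theta<1$ and $h^2<2/(1+\theta)$, the kink

$$\phi_n=\tanh[\xi(n+x_0)],\qquad\tanh^2\xi=\frac{\Lambda}{2-\theta\Lambda},$$

is a static solution for every real $x_0$. Second, the polynomials

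$$\mathcal N=\alpha\beta(x^2+y^2)+\beta^2xy-\beta-\alpha m,\qquad\mathcal D=\alpha\beta x^2y^2+m\beta xy-m$$

satisfy

$$\mathcal N(y,z)\mathcal D(x,y)-\mathcal N(x,y)\mathcal D(y,z)=\alpha\beta(\beta y^2-m)(z-x)F.\tag{14}$$

Hence, for $\alpha\beta\neq0$, the ratio $\mathcal N/\mathcal D$ is a nonconstant first integral of the whole static problem.

### B. Absence of integrals of motion

For $\theta\ne0,1$ the model is absent from Table II, which already contradicts the conjecture for local laws. Allowing staggered, time-dependent or nonlocal rational quantities does not restore it.

**Theorem 2.** *Let $h>0$, $\lambda=\pm1$ and $\theta\neq0,1$ in Eq. (12).*

*(a) On the infinite chain, every local conservation law is trivial. This remains true if $\rho_n$ and $J_n$ depend explicitly on $n$, and smoothly on $t$, provided that they involve only sites within a fixed distance of $n$.*

*(b) On a ring of $N\ge6$ sites, every conserved rational function of $\phi_1,\dots,\phi_N,v_1,\dots,v_N$ is constant.*

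The proof is in Appendix III. Part (b) assumes neither locality nor shift invariance. Some lower bound on $N$ is needed, because for $N=3$ the momentum $P_1=-P_2$ is conserved for all $\theta$.

## IV. Discussion and conclusions

Under assumption (A), a lattice has either one local conservation law or none. The law is always an energy or a momentum, and no momentum reaches beyond third neighbors. The momentum-conserving lattices come with the two-point maps of Sec. II C. The converse fails, since the statics of Eq. (12) is integrable for all $\theta$, while a conservation law exists only at $\theta=0$ and $\theta=1$.

The condition $F\in\mathcal R$ cannot be weakened to real analyticity. With $e=1+x^2+z^2$, direct differentiation shows that the force $F=y\,\Phi'(y^2/e)/e^2$ conserves

$$\sum_n\big[v_n^2+(\phi_nv_{n+1}-\phi_{n+1}v_n)^2-\Phi(\phi_n^2/e_n)\big].$$

We have not classified forces with complex singularities or exponential growth. Theorem 2 also leaves open the rings with $N=4,5$, and integrals that are both nonlocal and transcendental.

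## Appendix I

We derive identities for the second derivatives of $Q$ and read them from the outermost diagonal inward. This device comes from the theory of formal conserved densities [12], and is related to Shiraishi's method for spin chains [13]. Here it must be applied to a single law, which may have short range.

Define

$$p_j=\partial'_jQ,\quad C_{ij}=\partial'_ip_j,\quad B_{ij}=\partial_ip_j,\quad W=\tfrac12(B-B^T),\quad S_{ij}=\partial_i\partial_jQ,$$

$$L_{ij}=\partial_jF_i,\qquad R_{ij}=\sum_np_n\,\partial_i\partial_jF_n.$$

These matrices are banded. Their entries are the same local functions on the chain and on a long ring. Differentiating Eq. (4) and summing over $n$ gives

$$Dp_j+\partial_jQ=0,\qquad D\partial_jQ+(L^Tp)_j=0.\tag{15}$$

A second differentiation gives

$$DC+B+B^T=0,\quad DB+L^TC+S=0,\quad DS+BL+L^TB^T+R=0.\tag{16}$$

Substituting $B=W-\frac12DC$ and eliminating the symmetric matrix $S$, we obtain

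$$2DW=CL-L^TC,\tag{17}$$

$$2(WL-L^TW)=D(CL+L^TC)+(DC)L+L^TDC-D^3C-2R.\tag{18}$$

Write $X^{(j)}_n=X_{n,n+j}$. The *width* of $X$ is the largest $j$ with $X^{(j)}\neq0$. Put $a_n=L_{n,n+1}$, $b_n=L_{n,n-1}$, $d_n=L_{nn}$, and $\Delta_jY_n=a_{n+j}Y_n-b_{n+1}Y_{n+1}$. Then

$$(XL-L^TX)^{(j+1)}_n=\Delta_jX^{(j)}_n+(d_{n+j+1}-d_n)X^{(j+1)}_n+b_{n+j+2}X^{(j+2)}_n-a_{n-1}X^{(j+2)}_{n-1}.\tag{19}$$

Set $r=1$ if $F_{xz}\equiv0$, and $r=2$ otherwise. The width of $R$ is at most $r$. By (A), $a_n$ and $b_n$ are nonzero on a dense open set.

**Lemma 1.** *Let $Y_n$ be the translates of a local function. If $\Delta_jY$ is polynomial in $v$, so is $Y$. If $\Delta_jY=0$, then $Y$ is independent of $v$.*

*Proof.* Let $\mathcal P$ be a product of one or more operators $\partial'_i$ that annihilates every $\Delta_jY_n$. Then $a_{n+j}\mathcal PY_n=b_{n+1}\mathcal PY_{n+1}$. Since $\mathcal PY_n=0$ for large $n$, it vanishes for all $n$. ∎

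**Lemma 2.** *On a long ring, $Q$ belongs to $\mathcal R[v]$, the polynomials in $v$ with coefficients in $\mathcal R$.*

*Proof.* Take diagonal $j+1$ of Eq. (17), then of Eq. (18), and let $j$ decrease. Lemma 1 shows in turn that $C^{(j)}$ for $j\ge1$ and $W^{(j)}$ for $j\ge2$ are polynomial in $v$. Hence, for all large $K$, the function $q_K=(\partial_0')^KQ$ depends on no velocity except $v_0$.

By Eq. (15), $Dq_{K+1}+(K+1)\partial_0q_K=0$. Applying $\partial'_j$ with $j\ne0$ gives $\partial_jq_{K+1}=0$. Applying $\partial_1$ to the next such identity gives $a_0q_{K+3}=0$. Thus $Q=\sum_kQ_k$ is a finite sum, with $Q_k$ homogeneous of degree $k$ in $v$.

Let $D_0=\sum v_n\partial_n$. By descending induction, $D_0Q_k=-\sum F_n\partial'_nQ_{k+2}$ lies in $\mathcal R[v]$. Apply the identity

$$D_0^{j+1}\partial'_i=[\partial'_iD_0-(j+1)\partial_i]D_0^j$$

$k$ times. It shows that each coefficient $f(\phi)$ of $Q_k$ satisfies $D_0^{k+1}f\in\mathcal R[v]$. So all derivatives of $f$ of order $k+1$ lie in $\mathcal R$, and Taylor's formula gives $f\in\mathcal R$. ∎

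**Lemma 3.** *If a product of nonzero functions of $\phi$ from $\mathcal R$ is conserved on a ring, then every factor is constant.*

*Proof.* The product has zero gradient, so it is a nonzero constant. Each factor $f$ therefore has $1/f\in\mathcal R$. By Hadamard's factorization theorem, $f$ restricted to a real line is $\pm$ the exponential of a real polynomial. Both $f$ and $1/f$ grow at most polynomially, so that polynomial is constant. ∎

**Lemma 4.** *Let $C$ be tridiagonal with $C_{n,n+1}=g(\phi_n,\phi_{n+1})$, and suppose that $g=0$ or $r=2$. Then $g$ is affine in each argument, and $C_{nn}=\varepsilon v_n+e(\phi_{n-1},\phi_{n+1})$ with constant $\varepsilon$, where*

$$e_x=-2\partial_yg(x,y),\qquad e_z=-2\partial_yg(y,z).$$

*Proof.* The first of Eqs. (16) implies

$$D\partial'_kC_{ij}+\partial_iC_{jk}+\partial_jC_{ki}+\partial_kC_{ij}=0.\tag{20}$$

For $j\ne0$ we have $\partial'_jC_{00}=\partial'_0C_{0j}=0$, so Eq. (20) gives $\partial_jC_{00}=-2\partial_0C_{0j}$. Hence $\varepsilon=\partial'_0C_{00}$ depends only on $\phi_0,v_0$.

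Equation (20) also gives $D\varepsilon+3\partial_0C_{00}=0$. Applying $\partial_{\pm1}$, we find

$$a_0\partial'_0\varepsilon=6\partial_0^2g(\phi_0,\phi_1),\qquad b_0\partial'_0\varepsilon=6\partial_0^2g(\phi_{-1},\phi_0).$$

It follows that $\partial_0'\varepsilon=0$. This is immediate if $g=0$, and follows by applying $\partial_{-1}$ to the first relation if $r=2$. So $g$ is affine in each argument, and $v_0\partial_0\varepsilon+3\partial_0C_{00}=0$. The $v_0$-derivative of this equation is $4\partial_0\varepsilon=0$, and then $\partial_0C_{00}=0$. ∎

Finally, if $C$ is diagonal, Eq. (16) gives $\partial_jp_k=-\partial_kp_j$ for $j\neq k$. An array symmetric in $i,j$ and antisymmetric in $j,k$ vanishes. Hence, for diagonal $C$,

$$\partial_i\partial_jp_k=0\quad\text{for distinct }i,j,k.\tag{21}$$

## Appendix II

We now complete the proof of Theorem 1. The reversal $v\to-v$ changes the sign of $D$, so the odd and even parts of $Q$ are separately conserved. Let $s$ be the width of $W$, with $s=0$ if $W=0$.

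### 1. Laws odd in the velocities

Here $C$ is odd in $v$. If its width $k$ were at least $s$, Eq. (17) would give $\Delta_kC^{(k)}=0$. By Lemma 1, $C^{(k)}$ would be independent of $v$, hence zero. So $C^{(j)}=0$ for $j\ge s$.

*The outermost diagonal.* Suppose $s\ge r$, and put $w=W^{(s)}$ and $c=C^{(s-1)}$. Diagonal $s+1$ of Eq. (18) gives $a_{n+s}w_n=b_{n+1}w_{n+1}$, so $w$ is independent of $v$. Diagonal $s$ of Eq. (17), divided by $w_n$, then reads

$$2D\ln|w_n|=\chi_n-\chi_{n+1},\qquad\chi_n=a_{n+s-1}c_n/w_n.$$

Thus $\prod_nw_n$ is conserved on a ring, and $w$ is a nonzero constant by Lemmas 2 and 3. Now $\Delta_{s-1}c=0$, so $c=0$ by Lemma 1 and parity. We have shown that

$$a_{n+s}=b_{n+1},\qquad C^{(j)}=0\quad(j\ge s-1).\tag{22}$$

If $s>r$, diagonal $s$ of Eq. (18) gives, with $\tilde w=W^{(s-1)}$,

$$\Delta_{s-1}\tilde w_n+w(d_{n+s}-d_n)=0.\tag{23}$$

*Case $s>r=1$.* The functions $a_{n+s}$ and $b_{n+1}$ have no variable in common. So they equal a constant $\delta\neq0$, and $F=\delta(x+z)+\psi(y)$. Equation (23) gives $\delta\tilde w_n=w(d_n+\dots+d_{n+s-1})+\text{const}$. Summing diagonal $s-1$ of Eq. (17) over a ring gives $D\sum\tilde w_n=0$. Hence $d_n=\psi'(\phi_n)$ is constant and $F$ is affine, contrary to (A).

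*Case $s>r=2$.* Now $a_{n+s}$ depends on $\phi_{n+s-1}$, whereas $b_{n+1}$ involves only sites $n,n+1,n+2$. So $s=3$, and $F_z=G(x)$, $F_x=G(z)$ for some function $G$. Equality of the mixed derivatives gives $G(u)=\gamma u+\delta$ with $\gamma\ne0$. Thus $F=\gamma xz+\delta(x+z)+\psi(y)$, and Eq. (23) becomes

$$G(\phi_{n+1})\tilde w_n-G(\phi_{n+2})\tilde w_{n+1}+w[\psi'(\phi_{n+3})-\psi'(\phi_n)]=0.$$

Setting $\phi_{n+1}=\phi_{n+2}=-\delta/\gamma$ shows that $\psi$ is affine. This is class M4. Subtracting a multiple of $P_3$ leaves a law with $s\le2$.

*Case $s\le r$.* If $r=1$, the results above give $C=0$. If $r=2$, they show that $C$ is diagonal. Lemma 4 and parity then give $C_{nn}=\varepsilon v_n$, so $\partial_0p_0=-\varepsilon F_0/2$ by Eq. (16). Applying $\partial_{-1}\partial_1$ and using Eq. (21) gives $\varepsilon F_{xz}=0$. So again $C=0$.

Therefore $p$ is independent of $v$, and $B=W$ is constant by Eq. (17). This means

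$$Q=w_0\sum_nv_n+w_1P_1+w_2P_2.$$

On uniform configurations, conservation gives $w_0F(u,u,u)=0$, so $w_0=0$.

If $w_2=0$ and $w_1\ne0$, the cyclic sums of $(z-x)F$ vanish. Hence $(z-x)F=U(y,z)-U(x,y)$, and setting $z=x$ shows that $U$ is symmetric. This is class M1.

If $w_2\neq0$, normalize $w_2=1$. Then $s=r=2$, and Eq. (22) says that $F_z=G(x,y)$ and $F_x=G(y,z)$ for some $G$. So $F_{xz}=\partial_xG(x,y)=\partial_zG(y,z)$ depends only on $y$. This forces $G=\kappa xy+\gamma(x+y)+\delta$, and

$$F=\kappa xyz+\gamma(xy+yz+zx)+\delta(x+z)+\psi(y),\qquad(\kappa,\gamma)\ne(0,0).$$

Since the force $F-\psi$ conserves $P_2$,

$$\sum_n\big[(\phi_{n+2}-\phi_{n-2})\psi(\phi_n)+w_1(\phi_{n+1}-\phi_{n-1})F_n\big]=0.$$

Applying $\partial_{-1}\partial_1$ gives $\psi'(z)-\psi'(x)=2w_1(\kappa y+\gamma)(z-x)$. If $w_1=0$, then $\psi$ is affine, which is class M2. Otherwise $\kappa=0$ and $\psi''=2\gamma w_1$. Equation (5) then forces $w_1=1$, which is class M3.

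### 2. Laws even in the velocities

Here $W$ is odd in $v$. If $C=0$, then $p=0$ by parity, and $Q$ is trivial by Eq. (15). Otherwise let $k\ge0$ be the width of $C$.

Suppose $k\ge1$. If $s>k$, Eq. (18) gives $\Delta_sW^{(s)}=0$, which is impossible by Lemma 1 and parity. So $s\le k$, and Eq. (17) gives, for $c=C^{(k)}$,

$$a_{n+k}c_n=b_{n+1}c_{n+1}.\tag{24}$$

In particular, $c$ is independent of $v$.

*Case $k\ge r$.* Put $w=W^{(k)}$. Dividing diagonal $k+1$ of Eq. (18) by the common value in Eq. (24), we find

$$D\ln|a_{n+k}b_{n+1}c_n^2c_{n+1}^2|=2\Big(\frac{w_n}{c_n}-\frac{w_{n+1}}{c_{n+1}}\Big).$$

Thus $\prod a_nb_nc_n^4$ is conserved. By Lemmas 2 and 3, $a$, $b$ and $c$ are constants, and $a=b=\delta$ by Eq. (24). Then $F=\delta(x+z)+\psi(y)$, the matrix $R$ is diagonal, and $w=0$ by parity.

With $\tilde c=C^{(k-1)}$, diagonal $k$ of Eq. (17) gives $\delta\tilde c_n=c(d_n+\dots+d_{n+k-1})+\text{const}$. Summing diagonal $k$ of Eq. (18) over a ring gives

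$$0=D\sum_n(4\delta\tilde c_n+2cd_n)=(4k+2)\,c\,D\sum_nd_n.$$

So $F$ is affine, contrary to (A).

*Case $k=0$.* By Lemma 4 and parity, $C$ is a constant multiple of the identity. Thus $Q$ is proportional to $\frac12\sum v_n^2+\mathcal U(\phi)$, with $F_n=-\partial_n\mathcal U$. Then $a_n=b_{n+1}$, so both depend only on $\phi_n,\phi_{n+1}$. Integration gives class E1.

*Case $k=1$, $r=2$.* Differentiating Eq. (24) with respect to the extreme variables of $c_n$ and $c_{n+1}$ shows that $c_n=g(\phi_n,\phi_{n+1})$. Lemma 4 applies with $\varepsilon=0$. Hence $Q=\frac12v\cdot Cv+\mathcal U(\phi)$, and conservation requires $(CF)_n=-\partial_n\mathcal U$.

Write Eq. (24), and the $\phi_{-1}$-derivative of $\partial_1(CF)_0=\partial_0(CF)_1$, as

$$g(x,y)F_z=g(y,z)F_x,\qquad\partial_x(eF_z)=g(y,z)F_{xy}+3q(z)F_x,\tag{25}$$

where $q(z)=\partial_yg(y,z)$.

We claim that $q\equiv0$. Otherwise fix a real $z$ with $q(z)\neq0$ and $F_x(\cdot,\cdot,z)\not\equiv0$, and write $g(y,z)=q(z)(y-y_0)$. Equations (25) give

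$$(y-y_0)\,\partial_x\Big[\frac{eF_x}{g(x,y)}\Big]=(y-y_0)F_{xy}+3F_x.$$

Let $f(x)(y-y_0)^j$ be the leading Taylor term of $F_x$ at $y_0$, so that $f$ is entire and nonzero. The right side begins with $(j+3)f(x)(y-y_0)^j$. The left side has higher order unless $g(x,y_0)\equiv0$. Together with $g(y_0,z)=0$ and $q(z)\ne0$, this forces

$$g=g_0(x-y_0)(y-y_0),\qquad e=\text{const}-g_0(x-y_0)^2,\qquad g_0\ne0.$$

The leading terms now give $\partial_x[ef/(x-y_0)]=(j+3)g_0f$. Integrating,

$$f^2e^{j+5}=\text{const}\cdot(x-y_0)^2,$$

with a nonzero constant. The left side has at least ten complex zeros, counted with multiplicity, and the right side has two. This proves the claim.

By the reflection $n\to-n$, which preserves (A), $g$ is also independent of its second argument. Normalize $g=1$. Then $e$ is a constant $\kappa$, and $F_x=F_z$ by Eq. (25). The relation $\partial_1(CF)_0=\partial_0(CF)_1$ becomes $d_0-\kappa a_0=d_1-\kappa a_1$, so $F_y-\kappa F_z$ is a constant $\mu$. Hence $F-\mu y$ depends only on $x+\kappa y+z$. This is class E2. Since $F_z$ is not constant, $F$ determines $\kappa$ and $\mu$, and therefore $Q$.

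### 3. Disjointness

Differentiating the entries of Table I gives the following relations.

- In E1, $F_{xz}\equiv0$.
- In E2, $F_z=F_x$ and $F_{xz}\not\equiv0$.
- In M1, $F_z-F_x=(z-x)F_{xz}$.
- In M2, M3 and M4, $F_z-F_x=-(z-x)F_{xz}\not\equiv0$.

The last three classes differ in their nonlinear terms, so only E1 and M1 could overlap. In the overlap $a_n=b_n=b_{n+1}$, so $F=\delta(x+z)+\psi(y)$. Applying $\partial_0\partial_1$ to $DP_1=0$ gives $\psi'(\phi_0)=\psi'(\phi_1)$, and $F$ is affine.

The classes are therefore disjoint. In particular, the remainder left after subtracting $P_3$ in class M4 is trivial, and the odd and even parts of $Q$ cannot both be nontrivial. This proves Theorem 1. ∎

## Appendix III

We prove Theorem 2 for the force (13), where $\alpha\beta\ne0$.

### 1. The infinite chain

Include $\partial_t$ in $D$. Equations (15)–(19) and (21) did not use shift invariance and remain valid. Here

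$$a_n=1-\alpha\phi_n^2-\beta\phi_{n-1}\phi_n,\qquad b_n=1-\alpha\phi_n^2-\beta\phi_n\phi_{n+1}.$$

First, $\Delta_jY=0$ implies $Y=0$ for any sequence $Y_n$ of uniformly bounded range. To see this, iterate the relation:

$$Y_{-M}\prod_{n=-M}^{M-1}a_{n+j}=Y_M\prod_{n=-M}^{M-1}b_{n+1}.$$

If some $Y_n\not\equiv0$, then for large $M$ all factors are nonzero on an open set, and $Y_{\pm M}$ do not involve $\phi_0,\phi_1$. Applying $\partial_0\partial_1$ to the logarithm gives $\partial_0\partial_1\ln|a_1/b_0|=0$ on that set. This is impossible, because the left side is a rational function whose Taylor series starts with $3\alpha\beta(\phi_0^2-\phi_1^2)$.

Equation (17) now gives $C^{(j)}=0$ for $j\ge s$, and Eq. (18) excludes $s\ge2$. So $C$ is diagonal. With $w_n=W_{n,n+1}=\partial_np_{n+1}$, diagonal 2 of Eq. (18) reads

$$a_{n+1}w_n-b_{n+1}w_{n+1}=\beta\phi_{n+1}p_{n+1}.$$

By Eq. (21), $\partial_nw_{n+1}=0$. Applying $\partial_n$ therefore gives $\partial_n(a_{n+1}^2w_n)=0$. Whenever $\phi_{n+1}\ne0$, the factor $a_{n+1}$ vanishes at some real $\phi_n$. Hence $w_n=0$, then $p=0$, and the law is trivial by Eq. (15). ∎

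### 2. Finite rings

*Reductions.* It suffices to exclude polynomial integrals, by a known time-reversal argument [14]. Assign degree 1 to each $\phi_n$ and degree 2 to each $v_n$, so that $D$ raises the degree by at most one. If $P/\tilde P$ is a rational integral in lowest terms, then $DP=\Gamma P$ for a polynomial $\Gamma$ of degree at most one. So $\Gamma$ is independent of $v$, and $P(\phi,v)P(\phi,-v)$ is a polynomial integral. If it is constant, so is $P$. The same applies to $\tilde P$.

Suppose that a nonconstant polynomial integral exists, and let $Q$ be its part of highest degree. After a possibly complex rescaling of the variables, $Q$ is conserved by

$$\ddot\phi_n=-\phi_{n-1}\phi_n\phi_{n+1}-\sigma\phi_n^2(\phi_{n-1}+\phi_{n+1}),\qquad\sigma=\alpha/\beta\neq0.\tag{26}$$

In the spirit of Ziglin [15], we expand $Q$ near an invariant subspace.

For even $N$, call the even sites *slow* and the odd sites *fast*. For odd $N$, call sites $0,1$ *idle*, sites $2,4,\dots,N-1$ slow, and sites $3,5,\dots,N-2$ fast. Give both variables of a slow, fast or idle site the *order* $0$, $1$ or $K$ respectively, where $K>\deg Q$ is an integer.

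The derivation for Eq. (26) is $T+\Omega+\Xi$, plus terms that raise the order by at least two. Here, with $\omega_n^2=\phi_{n-1}\phi_{n+1}$,

$$T=\sum_{n\text{ not fast}}v_n\partial_n,\qquad\Omega=\sum_{n\text{ fast}}(v_n\partial_n-\omega_n^2\phi_n\partial'_n),$$

$$\Xi=-\sigma\sum_{n\text{ fast}}\phi_n\big[\phi_{n-1}^2\partial'_{n-1}+\phi_{n+1}^2\partial'_{n+1}+\phi_n(\phi_{n-1}+\phi_{n+1})\partial'_n\big].$$

The operators $T$ and $\Omega$ preserve the order, and $\Xi$ raises it by one. Let $Q_0\neq0$ be the part of $Q$ of lowest order, and $Q_1$ the part one order higher. Then

$$(T+\Omega)Q_0=0,\qquad(T+\Omega)Q_1+\Xi Q_0=0.\tag{27}$$

*Step 1: $Q_0$ contains no fast variable.* Expand $Q_0$ by its degree in the non-fast velocities. The lowest term $G$ and the term $\tilde G$ one degree higher satisfy $\Omega G=0$ and $\Omega\tilde G+TG=0$.

For positive slow coordinates, $\Omega$ describes uncoupled oscillators. The $\omega_n^2$ are distinct monomials, so the frequencies are rationally independent almost everywhere. Hence $G$ is constant on the tori of fixed $E_n=v_n^2+\omega_n^2\phi_n^2$. Setting the fast coordinates to zero shows that

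$$G=\sum_{\mathbf k}G_{\mathbf k}\prod_{n\text{ fast}}E_n^{k_n},$$

where the $G_{\mathbf k}$ are polynomials in the non-fast variables.

Average $\Omega\tilde G+TG=0$ over a torus. The first term vanishes, and $\langle TE_n\rangle=E_n(T\omega_n)/\omega_n$. Comparing powers of the $E_n$ gives

$$T\Big(G_{\mathbf k}^2\prod\omega_n^{2k_n}\Big)=0.$$

Along a generic free motion generated by $T$, each $\omega_n^2$ is quadratic in time and $G_{\mathbf k}$ is polynomial in time. So $G_{\mathbf k}=0$ for $\mathbf k\ne0$.

The operator $T+\Omega$ preserves the number of fast factors in a monomial. The argument therefore applies separately to the part of $Q_0$ with any given positive number of fast factors, and shows that this part vanishes.

*Step 2: $Q_0$ contains no slow variable.* Now $TQ_0=0$. For a slow site $j$, put $p_j=\partial'_jQ_0$. Then $Tp_j=-\partial_jQ_0$ and $T^2p_j=0$.

Let $\sum(Y_n\phi_n+Z_nv_n)$ be the part of $Q_1$ linear in the fast variables. Equation (27) gives $Y_n=-TZ_n$ and

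$$T^2Z_n+\phi_{n-1}\phi_{n+1}Z_n=-\sigma(\phi_{n-1}^2p_{n-1}+\phi_{n+1}^2p_{n+1}).$$

Along a generic free motion the right side is at most cubic in time. So $Z_n$ is at most linear in time, and $T^2Z_n=0$. The remaining polynomial identity shows that $\phi_{n+1}$ divides $p_{n-1}$, and that $\phi_{n-1}$ divides $p_{n+1}$.

If both neighbors of the slow site $j$ are fast, then $p_j$ is divisible by the two distinct variables $\phi_{j-2}$ and $\phi_{j+2}$. Since $T^2p_j=0$, this forces $p_j=0$, and then $\partial_jQ_0=0$.

For odd $N\ge7$, the slow sites $2$ and $N-1$ remain. The polynomials $p_2$ and $p_{N-1}$ are divisible by $\phi_4$ and $\phi_{N-3}$ respectively. We have just shown that $Q_0$ contains neither variable. So $p_2=p_{N-1}=0$, and $Q_0$ does not involve these sites either.

*Step 3.* For even $N$, $Q_0$ is a nonzero constant. This is impossible, since $Q$ is homogeneous of positive degree.

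For odd $N$, $Q_0$ involves only the idle sites, so its order is at least $K>\deg Q$. Hence $Q$ has a monomial involving only sites $0,1$, and every monomial of $Q$ involves one of these sites. Repeating the argument with $2,3$ as the idle pair shows that every monomial of $Q$ involves site 2 or site 3. This contradiction proves Theorem 2. ∎

## References

[1] J. M. Speight and R. S. Ward, Nonlinearity **7**, 475 (1994); J. M. Speight, Nonlinearity **10**, 1615 (1997).

[2] P. G. Kevrekidis, Physica D **183**, 68 (2003).

[3] S. V. Dmitriev, P. G. Kevrekidis and N. Yoshikawa, J. Phys. A **39**, 7217 (2006); arXiv:nlin/0506002.

[4] I. V. Barashenkov, O. F. Oxtoby and D. E. Pelinovsky, Phys. Rev. E **72**, 035602(R) (2005); arXiv:nlin/0506007.

[5] S. V. Dmitriev, P. G. Kevrekidis, A. Khare and A. Saxena, J. Phys. A **40**, 6267 (2007); arXiv:nlin/0703043.

[6] I. V. Barashenkov and T. C. van Heerden, Phys. Rev. E **77**, 036601 (2008); arXiv:0803.0603.

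[7] A. Khare, S. V. Dmitriev and A. Saxena, J. Phys. A **42**, 145204 (2009); arXiv:0710.1460.

[8] S. V. Dmitriev and P. G. Kevrekidis, arXiv:1810.10779.

[9] C. Scimiterna and D. Levi, arXiv:1011.0068.

[10] G. R. W. Quispel, J. A. G. Roberts and C. J. Thompson, Physica D **34**, 183 (1989).

[11] C. M. Bender and A. Tovbis, J. Math. Phys. **38**, 3700 (1997).

[12] R. Yamilov, J. Phys. A **39**, R541 (2006).

[13] N. Shiraishi, Europhys. Lett. **128**, 17002 (2019).

[14] A. J. Maciejewski and M. Przybylska, Phys. Lett. A **326**, 219 (2004).

[15] S. L. Ziglin, Funct. Anal. Appl. **16**, 181 (1982).
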